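# Exponential convergence of the Monge–Ampère iteration without translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter proved, under four hypotheses, that the Monge–Ampère iteration converges after each iterate is translated. No rate was given. We show that two of his hypotheses are unnecessary. For an explicit class of weights containing all his examples, we show that his uniqueness hypothesis holds automatically and that the iterates themselves converge exponentially fast, at a rate independent of the convex body. In the Kähler–Einstein case the energy gap eventually contracts by the factor $1-c/n^4$ at each step. The results extend to all centered, compactly supported, nondegenerate target measures.

## 1. Introduction

### Known results

Let $A\subset\mathbb R^n$ be open, bounded and convex, with barycenter $0$. The normalized Monge–Ampère iteration of Hunter [H] is

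$$\frac{\det\nabla^2\varphi_{i+1}}{|A|}=\frac{h(\varphi_i)}{\int h(\varphi_i)},\qquad \nabla\varphi_{i+1}(\mathbb R^n)=A,\qquad \int_A\varphi_{i+1}^*=-\tau. \tag{1.1}$$

His main theorem assumes the following.

- **(B1)** $h$ is smooth, positive, decreasing, and $O(t^{-n-p-1})$ for some $p>0$.
- **(B2)** Smooth stationary solutions are unique up to translation.
- **(B3), (B4)** There is an auxiliary involution $g(s,\cdot)$ for which a certain energy inequality holds along the iteration.

It concludes that the translates $\varphi_i(\cdot+a_i)$, where $a_i$ minimizes $\varphi_i$, converge locally smoothly. Hunter verifies the hypotheses for $h=e^{-t}$ and $h=t^{-n-p-1}$, using the uniqueness theorems of [BB] and [Kl].

For $h=e^{-t}$ and a smooth Fano polytope, (1.1) is Rubinstein's Ricci iteration [R]; see also [Ke, BBEGZ]. Darvas and Rubinstein [DR] proved that it converges on Fano Kähler–Einstein manifolds, and Zhang [Z] extended this to constant scalar curvature. Both results are modulo automorphisms and give no rate.

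The stationary equation is a moment measure problem [CK, S, Kl, HS]. Its quantitative stability was studied recently in [MR, BR, HZ]. Those estimates bound a distance by an energy gap or by a change of the target. We need a bound for the energy gap itself, in terms of the progress made in one step. I know of no earlier rate for (1.1) on general convex bodies, and no earlier theorem removing the translations.

### Setting

Let $\mu$ be a probability measure on the closed unit ball, with barycenter $0$. Assume that for some $r>0$,

$$\int\langle\theta,y\rangle_+\,d\mu(y)\ge r\qquad\text{for all }|\theta|=1 .$$

After scaling, this covers every centered, compactly supported probability measure not carried by a hyperplane. We always assume:

**(H0)** $h:[0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and $\int_0^\infty t^nh(t)\,dt<\infty$.

Put $H(t)=\int_t^\infty h$. Let $\mathcal D$ be the set of convex $1$-Lipschitz functions $f$ on $\mathbb R^n$ with $\int f^*d\mu\le0$, with the topology of locally uniform convergence. These functions are nonnegative and grow linearly, by (2.1) below. Define

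$$\rho_f=\frac{h(f)\,dx}{\int h(f)},\qquad V(f)=\int H(f)\,dx,\qquad V_*=\sup_{\mathcal D}V,\qquad E(f)=\log\frac{V_*}{V(f)} .$$

By the Brenier–McCann theorem [M1], there is a unique $Tf\in\mathcal D$ with

$$(\nabla Tf)_\#\rho_f=\mu,\qquad \int(Tf)^*\,d\mu=0 .$$

The iteration is $\varphi_{i+1}=T\varphi_i$. To recover (1.1), take $\mu$ uniform on $A$, subtract $\tau/|A|$ from the potentials, and shift the argument of $h$ accordingly.

### New results

**Theorem 1.** Assume (H0). Then $V$ attains its maximum, and $V(Tf)\ge V(f)$, with equality only if $Tf=f$. Let $b_i$ be the barycenter of $\rho_{\varphi_i}$. The sequence $\varphi_i(\cdot+b_i)$ is precompact, and its limit set is a connected set of fixed points of $T$. In particular, it converges if there are at most countably many fixed points up to translation.

The main theorem uses one further condition:

**(H1)** $h\in C^1$, and for some $\kappa>0$ and $N>n$,
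$$\kappa\le -\frac{h'H}{h^2}\le 1+\frac1N .$$

The quotient equals $1$ for $e^{-t}$, and $1+\frac1{n+p}$ for $(a+t)^{-n-p-1}$. So (H1) covers both of Hunter's families. It also covers, for example, $1/(1+e^t)$ and $e^{-(a+t)^\alpha}$ with $a>0$, $\alpha\ge1$.

**Theorem 2.** Assume (H1). For each $E_0>0$ there is $q=q(n,N,\kappa,r,E_0)<1$ such that

$$E(Tf)\le q\,E(f)\qquad\text{whenever }E(f)\le E_0. \tag{1.2}$$

The fixed point of $T$ is unique up to translation. Every orbit $\varphi_i$ converges, **without translations**, to a fixed point $\varphi_\infty$. If $q$ is any constant for which (1.2) holds with $E_0=1$, then

$$\big\|\sqrt{H(\varphi_i)}-\sqrt{H(\varphi_\infty)}\big\|_{L^2(\mathbb R^n)}+\|\varphi_i^*-\varphi_\infty^*\|_{L^1(\mu)}=O(q^{i/2}). \tag{1.3}$$

**Theorem 3.** Let $h=e^{-t}$. There is a universal $c>0$ such that, for every $f\in\mathcal D$,

$$E(Tf)\le\Big(1-\frac{c\,r^2}{(n+E(f))^2}\Big)E(f).$$

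**Corollary 4.** Consider Hunter's iteration (1.1), with $h$ smooth on $[\tau/|A|,\infty)$.

1. The conclusion of his main theorem holds under (B1) and (B2) alone. Moreover, (B1) may be weakened to (H0).
2. Under (H1), hypothesis (B2) holds automatically. There is a smooth stationary solution $\varphi_\infty$ such that
$$\|\varphi_i-\varphi_\infty\|_{C^k(B)}=O(q^{i/3})$$
for every $k$ and every ball $B$. Here $q<1$ depends only on $n,N,\kappa$.
3. If (H1) holds with $N>2n-1$, then $\sup_{\mathbb R^n}|\varphi_i-\varphi_\infty|$ also decays exponentially.
4. For $h=e^{-t}$, parts 2 and 3 apply, and one may take $q=1-cn^{-4}$ with $c>0$ universal.

Thus Hunter's affine iteration converges exponentially on compact sets, with all his matrices $M_i$ equal to the identity. The potentials of the toric Kähler–Ricci iteration converge uniformly and exponentially, without automorphisms.

Geometric convergence is the correct order in Theorem 2, and some dependence on $r$ is necessary. Take $n=1$, $h=e^{-t}$ and $\mu=(1-2r)\delta_0+r\delta_1+r\delta_{-1}$ with $r<1/2$. Put $f_b=(|x|-b)_++2rb$. For $b\ge(1-2r)/2r$ one computes $Tf_b=f_{(1-2r)(b+1)}$. The parameter $b$ therefore converges with ratio exactly $1-2r$.

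### Method

We transport $H(\varphi)\,dx$ to the corresponding measure of a maximizer. Such arguments go back to McCann [M2], and were applied to moment measures in [S, HS]. Combining the determinant deficit with a Poincaré inequality is an idea of Figalli–Maggi–Pratelli [FMP] and Cordero-Erausquin [C]. The further step here is to test the transport inequality against the *previous* iterate. A covering lemma controls the resulting error at infinity.

## 2. Proof of Theorem 1

**Growth.** For $f\in\mathcal D$ and any $x,x'$,
$$f^*(y)\ge\langle x',y\rangle+\langle x-x',y\rangle_+-\max(f(x),f(x')).$$
Integrating against $\mu$ gives

$$\max(f(x),f(x'))\ge r|x-x'|. \tag{2.1}$$

Thus $f\ge0$, $f$ has a minimum point $x_f$, and $f(x)\ge r|x-x_f|$.

**The basic inequality.** Let $\chi,\Phi\in\mathcal D$ and $\varphi=T\chi$. Put $u=(\varphi^*-\Phi^*)\circ\nabla\varphi$. The definition of $T$ and Young's inequality give

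$$\int u\,d\rho_\chi\ge0,\qquad u(x)\le\Phi(z)-\varphi(x)-\langle z-x,\nabla\varphi(x)\rangle \tag{2.2}$$

for almost every $x$ and all $z$. Taking $\Phi=\chi$ and $z=x$ yields

$$\int(\chi-\varphi)\,d\rho_\chi\ge0. \tag{2.3}$$

Since $H$ is convex, $V(\varphi)-V(\chi)\ge\int h(\chi)(\chi-\varphi)\ge0$.

If $V(\varphi)=V(\chi)$, then equality holds in (2.3), and hence almost everywhere in Young's inequality. So $\nabla\varphi=\nabla\chi$ almost everywhere. The constant $\chi-\varphi$ vanishes by the equality in (2.3).

**Continuity.** The set $\mathcal D$ is closed, by Fatou's lemma. If $f_j\to f$ in $\mathcal D$, then (2.1) gives $f_j\ge(r|x|-C)_+$. By dominated convergence, $V(f_j)\to V(f)$, and the densities of $\rho_{f_j}$ converge to that of $\rho_f$ in $L^1((1+|x|)dx)$.

By (2.3), the numbers $Tf_j(0)$ are bounded. Let $g$ be a subsequential limit of $Tf_j$. The gradients converge almost everywhere. Hence $(\nabla g)_\#\rho_f=\mu$, and
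$$\int g^*d\mu=\int(\langle x,\nabla g\rangle-g)\,d\rho_f=0$$
by passing to the limit. So $g=Tf$, and $T$ is continuous.

**Compactness.** The bound $V(f)\le\int H(\max(\min f,r|x|))\,dx$ shows that $V(f)\to0$ as $\min f\to\infty$. Hence $\{f\in\mathcal D: V(f)\ge v,\ f(0)=\min f\}$ is compact for each $v>0$.

Since $\mu$ is centered, translations preserve $\mathcal D$ and $V$ and commute with $T$. So $V$ attains its maximum. The barycenter of $\rho_f$ is continuous in $f$, so the sequence $\hat\varphi_i=\varphi_i(\cdot+b_i)$ is precompact.

Suppose $\hat\varphi_{i_j}\to f$. Then $V(Tf)=\lim V(\varphi_i)=V(f)$, so $Tf=f$. Also $b_{i_j+1}-b_{i_j}\to0$ and $\hat\varphi_{i_j+1}\to f$. Thus consecutive terms of the precompact sequence $\hat\varphi_i$ become arbitrarily close, and its limit set is connected. A countable connected metric space is a point. ∎

## 3. Estimates under (H1)

In Sections 3–5, the positive constants $c,C$ depend only on $n,N,\kappa,r,E_0$, unless stated otherwise. We write $a\asymp b$ for $ca\le b\le Ca$. Matrix norms are Hilbert–Schmidt norms.

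We may assume $\kappa\le1/2$. The substitution $f\mapsto\lambda^{-1}f(\lambda\,\cdot)$, $h\mapsto h(\lambda\,\cdot)/h(0)$ preserves the iteration, $E$ and (H1). So we may also assume $h(0)=H(0)=1$.

### The weight

Put $\ell=H/h$. Condition (H1) gives $-1\le\ell'\le1/N$. It also shows that $H^{-1/N}$ and $H^{1-\kappa}$ are convex. The tangent lines of $H$ and $H^{-1/N}$ give, for all $s,t\ge0$,

$$\frac{H(s)}{H(t)}\ge1+\frac{t-s}{\ell(t)},\qquad \Big(\frac{H(t)}{H(s)}\Big)^{1/N}\ge1+\frac{s-t}{N\ell(t)}. \tag{3.1}$$

For $s\le t$ we have

$$\Big(\frac{H(t)}{H(s)}\Big)^2\le\frac{h(t)}{h(s)}\le\Big(\frac{H(t)}{H(s)}\Big)^\kappa, \tag{3.2}$$

$$\frac{H(t)}{H(s)}\le C\Big(\frac{1+s}{1+t}\Big)^N,\qquad \frac{h(t)}{h(s)}\le C\Big(\frac{1+s}{1+t}\Big)^{N+1}. \tag{3.3}$$

Indeed, (3.2) holds because $(\log h)'/(\log H)'\in[\kappa,2]$. The first bound in (3.3) follows from $(\log H)'=-1/\ell$ and $\ell(t)\le1+t/N$. The second is trivial for $t\le2s+1$. Otherwise it follows from the first, using $h(t)\le2H(t/2)/t$ and $H(s)\le(1+s)h(s)$.

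For $s\le t$, put $\xi=(t-s)/\ell(s)$. By (3.1), $1-\xi\le H(t)/H(s)\le(1+\xi)^{-1}$. Therefore

$$\big(\sqrt{H(s)}-\sqrt{H(t)}\big)^2\asymp H(s)\min\Big(1,\frac{t-s}{\ell(s)}\Big)^2\qquad(s\le t). \tag{3.4}$$

For arbitrary $s,t$, put $w=H(t)/H(s)$. Convexity of $H^{1-\kappa}$ gives

$$H(t)-H(s)+h(s)(t-s)\ge H(s)\Big(w-1-\frac{w^{1-\kappa}-1}{1-\kappa}\Big)\ge cH(s)(\sqrt w-1)^2 .$$

Define $\operatorname{dist}(f,g)=\|\sqrt{H(f)}-\sqrt{H(g)}\|_{L^2}$. Integrating the last inequality and using (2.3), we obtain

$$V(Tf)-V(f)\ge c\operatorname{dist}(Tf,f)^2. \tag{3.5}$$

### The potentials

Let $\mathcal G=\{f\in\mathcal D:E(f)\le E_0\}$. This set is invariant under $T$. Since $|x|\in\mathcal D$ and $H(t)\ge1-t$, we have $V_*\ge c$. By (2.1) and (3.3),
$$V(f)\le\int\min\big(H(\min f),\,C(1+r|x|)^{-N}\big)\,dx .$$
Hence, on $\mathcal G$, we have $V\asymp1$ and $H(\min f)\ge4c_0$ for a constant $c_0\in(0,1/4)$.

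Let $t_0<t_1<t_2$ be the points where $H$ equals $4c_0$, $2c_0$, $c_0$. Their gaps are at least $c_0$, since $h\le1$, and $t_2\le C$. On $[0,t_2]$ we have $H\asymp h\asymp\ell\asymp1$. Put $c_1=1-t_0/t_1$ and $C_1=1/(c_1r)$. Every $f\in\mathcal G$ has the following properties.

- **(G1)** $r|x-x_f|\le f(x)\le t_0+|x-x_f|$.
- **(G2)** On $\{f\ge t_1\}$ we have $f\asymp|x-x_f|$, and the derivative of $f$ along rays from $x_f$ lies in $[c_1r,1]$.
- **(G3)** If $t\ge t_1$, $f(z)\le t$ and $0\le s\le c_1t$, there is $z'$ with $|z'-z|\le C_1s$ and $f(z')\le t-s$.

For (G2), use convexity and $f-\min f\ge c_1f$. For (G3), move $z$ a fraction $s/(t-t_0)$ of the way to $x_f$.

### A Poincaré inequality

Let $F(s)=s^2/(1+s)$. This function is convex and comparable to $\min(s,s^2)$. It satisfies $F(\lambda s)\le\lambda^2F(s)$ for $\lambda\ge1$.

**Lemma 5.** Let $f\in\mathcal G$ and $X\in C^1(\mathbb R^n;\mathbb R^n)$. Let $a$ be the mean of $X$ over $\Omega=\{f<t_2\}$. Then

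$$\int H(f)\,F\Big(\frac{|X-a|}{\ell(f)}\Big)\le C\int H(f)\,F(|DX|).$$

*Proof.* The set $\Omega$ is convex, with diameter at most $C$. By Jensen's inequality,

$$\int_\Omega F(|X-a|)\le\frac C{|\Omega|}\int_0^1\!\!\iint_{\Omega^2}F\big(|DX|((1-s)x+sy)\big)\,dx\,dy\,ds\le C\int_\Omega F(|DX|).$$

For the last step, change variables in $x$ when $s\le1/2$, and in $y$ otherwise.

Outside $\{f<t_1\}$, use polar coordinates about $x_f$. By (G2), we may parametrize each ray by $t=f$. Multiply $X-a$ by a cutoff in $t$ that vanishes at $t_1$ and equals $1$ beyond $t_2$. The estimate on $\Omega$ absorbs the cutoff error. It remains to show that, when $v(t_1)=0$,

$$\int_{t_1}^\infty H\,F(|v|/\ell)\,t^{n-1}dt\le C\int_{t_1}^\infty H\,F(|v'|)\,t^{n-1}dt .$$

Write $v=v_1+v_2$, where $v_1'=v'1_{|v'|>1}$ and $v_1(t_1)=0$. Since $F(|v|/\ell)\le2|v_1|/\ell+2|v_2|^2/\ell^2$, it suffices to prove this inequality with $F(s)$ replaced by $s^j$, for $j=1,2$.

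In the variable $\sigma=-\log H(t)$, for which $d\sigma=dt/\ell$, these two inequalities read

$$\int W_j|v|^j\,d\sigma\le C\int W_j|\partial_\sigma v|^j\,d\sigma,\qquad W_1=Ht^{n-1},\quad W_2=ht^{n-1}. \tag{3.6}$$

Let $U$ be $H$ or $h$, and let $t_1\le s\le t$. By (3.3) and (3.2),

$$\frac{U(t)t^{n-1}}{U(s)s^{n-1}}\le C\Big(\frac{U(t)}{U(s)}\Big)^{1-(n-1)/N}\le C\Big(\frac{H(t)}{H(s)}\Big)^{c}.$$

Thus $W_j(\sigma)\le Ce^{-c(\sigma-\sigma')}W_j(\sigma')$ for $\sigma'\le\sigma$. So $W_j^{1/j}|v|$ is bounded by the convolution of $W_j^{1/j}|\partial_\sigma v|$ with $Ce^{-c\sigma/j}1_{\sigma\ge0}$. Young's convolution inequality gives (3.6). ∎

### A tail estimate

**Lemma 6.** Fix $K\ge1$. There are $\eta>0$, $M_0\ge1$ and $C$, depending also on $K$, with the following property.

Let $f,f_1\in\mathcal G$, $f_2\in\mathcal D$, $L\ge1$ and $M\ge M_0$. Let $R$ be a Borel function on a Borel set $U$, with
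$$M\ell(f)\le R\le K(1+f).$$
Suppose that for each $x\in U$ there is a point $z$ with

$$|z-x|\le LR(x),\qquad f_1(z)\le f(x)+\eta R(x),\qquad f_2(z)\ge f(x)+R(x).$$

Then
$$\int_Uh(f)R\le CL^{n-1}M^{-1}\operatorname{dist}(f_1,f_2)^2 .$$

*Proof.* Fix $x\in U$, and write $t=f(x)$, $R=R(x)$. Since $\ell\asymp1$ on $[0,t_1]$, taking $M_0$ large forces $t\ge t_1$. Then $R\le Ct$. Choose $\eta$, uniformly in $x$, so that $3\eta R\le c_1t$ and $(3C_1+1)\eta\le1$. Increase $M_0$ so that $\eta M_0\ge4$.

Apply (G3) to $f_1$ at the level $t+\eta R$, with $s=3\eta R$. This gives $z'$ with $|z'-z|\le3C_1\eta R$ and $f_1(z')\le t-2\eta R$. The ball $B(z',\eta R)$ lies in $B(z,R)\subset B(x,2LR)$. On it, $f_1\le t-\eta R$ and $f_2\ge t$. By (3.1), this ball is contained in

$$Z_t=\{H(f_2)\le H(t)\le H(f_1)/(\eta M)\}.$$

Now fix $t$. Apply Vitali's covering lemma to the balls $B(x,2LR(x))$ with $x\in U\cap\{f=t\}$; their radii are bounded. We obtain disjoint balls $B(x_j,2LR_j)$ such that each of these points $x$ lies in some $B(x_j,6LR_j)$ with $R(x)\le2R_j$.

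The boundary of a convex set has area at most $Cs^{n-1}$ inside a ball of radius $s$. Therefore

$$\int_{U\cap\{f=t\}}R\,d\mathcal H^{n-1}\le CL^{n-1}\sum_jR_j^n\le CL^{n-1}|Z_t| .$$

The coarea formula, (G2) and Fubini's theorem now give

$$\int_Uh(f)R\le CL^{n-1}\int h(t)|Z_t|\,dt\le CL^{n-1}\int_{\{H(f_2)\le H(f_1)/4\}}\frac{H(f_1)}{\eta M}.$$

On the last set, $H(f_1)\le4(\sqrt{H(f_1)}-\sqrt{H(f_2)})^2$. ∎

We record one consequence. Let $f\in\mathcal G$ and $f_2\in\mathcal D$, with $f_2\le K(1+f)$. For measurable $0\le\beta\le1$ and $M\ge M_0$,

$$\int\beta\,h(f)(f_2-f)_+\le CM\Big(\int\beta^2H(f)\Big)^{1/2}\operatorname{dist}(f,f_2)+\frac CM\operatorname{dist}(f,f_2)^2. \tag{3.7}$$

Where $f_2-f\le M\ell(f)$, use Cauchy–Schwarz and (3.4). Elsewhere use Lemma 6 with $f_1=f$, $R=f_2-f$ and $z=x$.

## 4. Transport to a maximizer

Fix $\varphi\in\mathcal G$ and a maximizer $\Phi$ of $V$. For now, let $x_\varphi=x_\Phi=0$. Let $S$ be the Brenier–McCann map from $H(\varphi)\,dx/V(\varphi)$ to $H(\Phi)\,dx/V_*$.

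A monotone transport map between positive, locally Hölder densities on $\mathbb R^n$ is a $C^1$ diffeomorphism [CF]. Thus $DS$ is symmetric and positive definite, and $J=\det DS$ satisfies

$$w:=\frac{H(\varphi)}{H(\Phi\circ S)}=e^{-E(\varphi)}J. \tag{4.1}$$

**Growth of $S$.** We claim that $|S(x)|\le C(1+|x|)$. Put $\varrho=1+|x|$, $s=t_1+4\varrho$ and $Y=|S(x)|/3$. We may assume $rY\ge s$.

Consider the ball of radius $\varrho$ centered at $x+2\varrho S(x)/|S(x)|$. On it, $\varphi\le s$ by (G1), and $|S|\ge Y$ by monotonicity of $S$. Comparing masses and using (3.3),

$$cs^nH(s)\le\int_{|z|\ge Y}H(r|z|)\,dz\le CH(s)s^NY^{n-N}.$$

Since $N>n$, this gives $Y\le Cs$, as claimed.

**Choice of translate.** Let $a$ be the mean of $S(x)-x$ over $\{\varphi<t_2\}$. Then $|a|\le C$. Replace $\Phi$ by $\Phi(\cdot+a)$ and $S$ by $S-a$, and put $X=S-\mathrm{id}$. Now $X$ has mean zero on $\{\varphi<t_2\}$, and

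$$|X|\le C(1+|x|),\qquad |x_\Phi|\le C. \tag{4.2}$$

Integrate by parts against $(H(\varphi)-\varepsilon)_+$ and let $\varepsilon\to0$. Using $\operatorname{div}X\ge-n$, (3.3) and (4.2), we get

$$\int H(\varphi)\operatorname{div}X=\int h(\varphi)\langle X,\nabla\varphi\rangle. \tag{4.3}$$

Both integrals converge absolutely.

**The deficit.** Put $P=(n+N)/2$. The function
$$\lambda\mapsto\sum_j(\lambda_j-1)-P\Big(\big(\textstyle\prod_j\lambda_j\big)^{1/P}-1\Big)$$
is convex on $(0,\infty)^n$. At $\mathbf 1=(1,\dots,1)$ it vanishes together with its gradient, and its Hessian there is at least $(1-n/P)I$. Hence it is at least $cF(|\lambda-\mathbf 1|)$. Consequently

$$\delta:=\int H(\varphi)\big[\operatorname{div}X-P(J^{1/P}-1)\big]\ge c\int H(\varphi)F(|DX|).$$

From now on, $\ell$ without an argument means $\ell(\varphi)$. Put

$$Q^2=\delta+E(\varphi),\qquad \zeta=\min\big(1,\ |DX|+|X|/\ell+E(\varphi)\big).$$

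Lemma 5 gives

$$\int H(\varphi)F(|X|/\ell)+\int H(\varphi)\zeta^2\le CQ^2. \tag{4.4}$$

Finally, define
$$\Lambda=P(w^{1/P}-1),\qquad R=\langle X,\nabla\varphi\rangle,\qquad g=\ell\Lambda-R .$$

**Lemma 7.** We have:

- (a) $\Phi\circ S-\varphi\le N\ell\,(w^{1/N}-1)\le\ell\Lambda$;
- (b) $\int h(\varphi)\,g\le-cQ^2$;
- (c) $\Lambda_-\le C\zeta$ and $\operatorname{dist}(\varphi,\Phi)\le CQ$.

*Proof.* Part (a) follows from (3.1), because $s\mapsto s(w^{1/s}-1)$ is nonincreasing.

For (b), equations (4.1) and (4.3) give

$$\int h(\varphi)g=-\delta-P\big(1-e^{-E(\varphi)/P}\big)\int H(\varphi)J^{1/P}.$$

Since $J\ge w\ge H(\varphi)$, the last integral is at least $c$.

For (c), put $t=\varphi(x)$ and $t'=\Phi(S(x))$. Suppose first that $\zeta$ is below a small constant. Then
$$\Big|\int_t^{t'}\frac{ds}{\ell(s)}\Big|=|\log w|\le C\zeta\le1 .$$
Since $|(\log\ell)'|\le1/\ell$, the function $\ell$ varies by at most a factor $e$ between $t$ and $t'$. So $|t'-t|\le C\zeta\ell(t)$. At both $x$ and $S(x)$ we have $|\Phi-\varphi|\le|t'-t|+|X(x)|$. Thus

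$$\Lambda_-+\min\Big(1,\frac{|\Phi-\varphi|(x)}{\ell(t)}\Big)+\min\Big(1,\frac{|\Phi-\varphi|(S(x))}{\ell(t')}\Big)\le C\zeta .$$

For larger $\zeta$ this bound is trivial, since $\Lambda\ge-P$.

Now apply (3.4) on $\{\varphi\le\Phi\}$ and on $\{\Phi<\varphi\}$, changing variables by $S$ in the second integral. This gives $\operatorname{dist}(\varphi,\Phi)^2\le C\int H(\varphi)\zeta^2\le CQ^2$. ∎

## 5. Proof of Theorem 2

Let $\chi\in\mathcal G$ and $\varphi=T\chi$, and put $b=\operatorname{dist}(\chi,\varphi)$. Translate both functions so that $x_\varphi=0$, and use the notation of Section 4. The main claim is

$$Q\le Cb. \tag{5.1}$$

By (2.3), (G1) and (3.3), $\int\varphi\,h(\chi)\le\int\chi\,h(\chi)\le C$. Since $h(\chi)\ge c$ on $B(x_\chi,c_0)$, it follows that $|x_\chi|\le C$. By (4.2), there is therefore a constant $K\le C$ with
$$\Phi\le K(1+\chi),\qquad R\le|X|\le K(1+\varphi).$$
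We use Lemma 6 with this $K$. The numbers $L\ge1$ and $M\ge M_0$ will be chosen at the end, and the constants below do not depend on them.

**Step 1: testing against the previous iterate.** Use (2.2) with $z=x$ and with $z=S(x)$. By Lemma 7(a),
$$u\le\tilde g:=\min\big(g,(\Phi-\varphi)_+\big).$$
Thus $\int h(\chi)\tilde g\ge0$, whereas $\int h(\varphi)\tilde g\le-cQ^2$ by Lemma 7(b). Since $-g_-\le\tilde g\le(\Phi-\varphi)_+$, subtraction gives

$$cQ^2\le\int\big(h(\chi)-h(\varphi)\big)_+(\Phi-\varphi)_++\int\big(h(\varphi)-h(\chi)\big)_+\,g_-=:I_1+I_2. \tag{5.2}$$

Put
$$\beta=1-\frac{\min(h(\chi),h(\varphi))}{\max(h(\chi),h(\varphi))}.$$
By (3.2) and the inequality $1-s^2\le4(1-\sqrt s)$ on $[0,1]$,

$$\int\beta^2\max\big(H(\chi),H(\varphi)\big)\le16b^2. \tag{5.3}$$

**Step 2: the term $I_1$.** Its integrand vanishes unless $\chi<\varphi$. So $I_1\le\int\beta h(\chi)(\Phi-\chi)_+$. By Lemma 7(c), $\operatorname{dist}(\chi,\Phi)\le b+CQ$. Hence (3.7) and (5.3) give

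$$I_1\le CMb(b+Q)+CM^{-1}(b^2+Q^2).$$

**Step 3: the term $I_2$.** We have $I_2\le\int\beta H(\varphi)\,g_-/\ell$ and $g_-\le\ell\Lambda_-+R_+1_{g<0}$. Put
$$U=\{g<0,\ R>M\ell,\ |X|\le LR\}.$$
Where $R\le M\ell$, we have $R_+/\ell\le M\zeta$. Where $R>M\ell$ and $|X|>LR$, we have $R/\ell\le2F(|X|/\ell)/L$. Therefore

$$\frac{g_-}{\ell}\le CM\zeta+\frac2LF(|X|/\ell)+\frac R\ell\,1_U. \tag{5.4}$$

On $U$ we have $\Lambda<R/\ell$. Since $P<N$, Lemma 7(a) shows that, for $M$ large,
$$\Phi\circ S-\varphi\le N\ell\,(1+R/\ell)^{P/N}\le\eta R\qquad\text{on }U .$$
Convexity gives $\varphi\circ S\ge\varphi+R$. So Lemma 6 applies with $f=f_2=\varphi$, $f_1=\Phi$ and $z=S(x)$. Together with Lemma 7(c), it gives
$$\int_Uh(\varphi)R\le CL^{n-1}M^{-1}Q^2 .$$
Combining this with (5.4), (5.3) and (4.4), we obtain

$$I_2\le CMbQ+C\big(L^{-1}+L^{n-1}M^{-1}\big)Q^2 .$$

**Step 4: contraction and uniqueness.** Insert both bounds in (5.2). Choose first $L$ and then $M$ large enough to absorb the $Q^2$ terms. This leaves $Q^2\le Cb(b+Q)$, which proves (5.1). By (3.5),

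$$E(\varphi)\le Q^2\le C\big(V(\varphi)-V(\chi)\big)\le C'\big(E(\chi)-E(\varphi)\big).$$

This is (1.2), with $q=C'/(1+C')$.

If $\chi$ is any fixed point, take $E_0\ge E(\chi)$. Then $b=0$, so $Q=0$. Lemma 7(c) shows that $\chi$ is a translate of the chosen maximizer.

**Step 5: convergence without translations.** In this step constants may depend on the orbit. Applying (1.2) with $E_0\ge E(\varphi_0)$ shows that eventually $E(\varphi_i)\le1$. Hence $E(\varphi_i)=O(q^i)$, with $q$ as in (1.3).

By (3.5), $\operatorname{dist}(\varphi_{i+1},\varphi_i)=O(q^{i/2})$. So $\sqrt{H(\varphi_i)}$ converges in $L^2(\mathbb R^n)$, with error $O(q^{i/2})$.

Since $H(\varphi_i)\ge c$ on $B(x_{\varphi_i},c)$, this convergence forces the points $x_{\varphi_i}$ to stay bounded. The orbit is therefore precompact. As $H$ is injective, it has only one limit point $\varphi_\infty$. Continuity gives $T\varphi_\infty=\varphi_\infty$.

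For $i\ge1$, both $\varphi_i^*$ and $\varphi_\infty^*$ have $\mu$-mean zero. Apply (2.2) with $\chi=\varphi_\infty$, $\Phi=\varphi_i$ and $z=x$. This gives

$$\|\varphi_i^*-\varphi_\infty^*\|_{L^1(\mu)}=2\int(\varphi_\infty^*-\varphi_i^*)_+\,d\mu\le2\int(\varphi_i-\varphi_\infty)_+\,d\rho_{\varphi_\infty}.$$

By (3.7) with $\beta=1$, the right side is $O(q^{i/2})$. ∎

## 6. Proof of Theorem 3

In this section $h=H=e^{-t}$, and all constants are universal. We use two known facts about a log-concave probability measure $\nu$.

- By [KLS, Bo], $\nu$ satisfies the Cheeger inequality $k\int|v-\operatorname{med}v|\,d\nu\le\int|\nabla v|\,d\nu$ whenever $k\int|x-x_0|\,d\nu\le c$ for some $x_0$.
- By [BH], and since $sF'(s)\le2F(s)$, this inequality implies $\int F(k|v|)\,d\nu\le C\int F(|\nabla v|)\,d\nu$ for $v$ of mean zero.

**Step 1: moments.** If $f\in\mathcal D$, then $\frac12f(2\,\cdot)\in\mathcal D$. Hence $\int e^{f/2}d\rho_f\le2^ne^{E(f)}$. By Jensen's inequality and (2.1),

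$$r\int|x-x_f|\,d\rho_f\le\int f\,d\rho_f\le2(n+E(f)). \tag{6.1}$$

Let $\varphi=T\chi$ and $m=n+E(\chi)$. Choose a maximizer $\Phi$ such that $\rho_\Phi$ and $\rho_\varphi$ have the same barycenter. Put $k=c_2r/m$, with $c_2$ small. Then $k\le1/n$, and both measures satisfy the Cheeger inequality with constant $k$.

**Step 2: the deficit.** Let $S=\mathrm{id}+X$ be the Brenier map from $\rho_\varphi$ to $\rho_\Phi$, and put $J=\det DS$. Identity (4.3) still holds, because it is unchanged when a constant is added to $X$. Define

$$d=\Phi-\varphi+E(\varphi),\qquad G=\log J-\langle X,\nabla\varphi\rangle,\qquad \delta=\int(\operatorname{div}X-\log J)\,d\rho_\varphi .$$

By (4.1), $\log J=\Phi\circ S-\varphi+E(\varphi)$. Therefore

$$\int G\,d\rho_\varphi=-\delta,\qquad G\ge d\circ S,\qquad \max(|d|,|d\circ S|)\le|\log J|+|X|. \tag{6.2}$$

We have $\lambda-1-\log\lambda\ge cF(|\lambda-1|)$ and $\sum_jF(|s_j|)\ge F(|s|)$. Hence $\delta\ge c\int F(|DX|)\,d\rho_\varphi$.

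Apply the second fact above to $v=\langle X,\gamma\rangle$, and average over a standard Gaussian vector $\gamma$. This gives $\int F(k|X|)\,d\rho_\varphi\le C\delta$. Also $k|\log J|\le2|DX|$ wherever $|DX|\le1/2$. So (6.2) implies

$$\int\min(1,k|d|)^2\,d\nu\le C\delta\qquad\text{for }\nu=\rho_\varphi\text{ and }\nu=\rho_\Phi. \tag{6.3}$$

**Step 3: tails.** By (6.1) and (6.2), $\int|d|\,d\nu\le Cm/r$ for both measures. For $c_2$ small, it follows that $\nu(|d|>1/k)\le1/2$. Since $|d|$ is $2$-Lipschitz, the Cheeger inequality then gives
$$\nu(|d|>1/k+s)\le e^{-ks/2}\,\nu(|d|>1/k)\qquad(s\ge0).$$
Together with (6.3), this yields

$$\int d^2e^{k|d|/4}\,d\nu\le Ck^{-2}\delta. \tag{6.4}$$

**Step 4: conclusion.** Put $g=\min(G,d)$. By (2.2), $\int g\,d\rho_\chi\ge E(\varphi)$. Also $\min(d,d\circ S)\le g\le d$.

Use $e^s\le1+s+s^2e^{s_+}$, together with (6.2) and (6.4). For $0<\eta\le k/4$,
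$$\int e^{\eta g}\,d\rho_\varphi\le1-\eta\delta+C\eta^2k^{-2}\delta .$$
The right side is at most $1$ for $\eta=ck^2$. The Gibbs variational inequality and (2.3) now give

$$\eta E(\varphi)\le\int\log\frac{d\rho_\chi}{d\rho_\varphi}\,d\rho_\chi=\int(\varphi-\chi)\,d\rho_\chi+E(\chi)-E(\varphi)\le E(\chi)-E(\varphi).$$

Thus $E(T\chi)\le(1+ck^2)^{-1}E(\chi)$, which proves the theorem. ∎

## 7. Proof of Corollary 4

**Position.** The iteration is equivariant under invertible linear changes of variables, and $E$ is invariant. An isotropic convex body lies in the ball of radius $n+1$ [KLS]. Its uniform measure satisfies $\int\langle\theta,y\rangle_+d\mu\ge c$, by the equivalence of moments of log-concave variables. After rescaling, we may therefore assume that $A$ lies in the unit ball and $r\ge c/n$, with $c$ universal.

**Regularity.** Since $A$ is convex, the subgradient image of $Tf$ lies in $\bar A$. Hence $Tf$ is an Alexandrov solution of
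$$\det\nabla^2Tf=|A|\,h(f)\Big/\int h(f).$$
We use two results of Caffarelli [Ca], as in [H, §3.7].

- An entire convex Alexandrov solution with positive continuous right side is strictly convex.
- Strictly convex solutions satisfy interior $C^{2,\alpha}$ estimates. The constants depend on local Lipschitz bounds, the modulus of strict convexity, and local Hölder and positive lower bounds for the right side.

In particular, $\nabla Tf$ is a diffeomorphism onto $A$. So, from $\varphi_1$ on, the solutions of (1.1) are the orbits of $T$.

The image under $T$ of a compact subset of $\mathcal D$ is a compact family of strictly convex functions. It therefore has a uniform modulus of strict convexity on each ball, and is bounded in $C^{2,\alpha}_{\rm loc}$. By Schauder estimates and induction,

$$T^j\text{ maps compact subsets of }\mathcal D\text{ to bounded subsets of }C^{2j,\alpha}_{\rm loc}. \tag{7.1}$$

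Hence the fixed points of $T$ are exactly the smooth stationary solutions.

**Part 1.** By (B2) and Theorem 1, $\hat\varphi_i=\varphi_i(\cdot+b_i)$ converges. We have $\hat\varphi_i=T^j(\varphi_{i-j}(\cdot+b_i))$, and Section 2 shows that $b_i-b_{i-j}\to0$. So (7.1) gives convergence in every $C^k_{\rm loc}$. The limit is strictly convex, so the minimum points converge. We may therefore center at the minimum points instead, which is Hunter's conclusion.

**Part 2.** Theorem 2 gives (B2). By (1.3), $\|\varphi_i-\varphi_\infty\|_{L^2(B)}=O(q^{i/2})$ on every ball $B$. Interpolating with (7.1), for $j$ large, gives $O(q^{i/3})$ in $C^k(B)$. Since $r\ge c/n$, the constant $q$ depends only on $n,N,\kappa$.

**Part 3.** Choose $s$ with $n<s<N+1-n$. The minimum points of the iterates are bounded, so (3.3) gives
$$\int|\nabla\varphi_i^*|^s\,d\mu=\int|x|^s\,d\rho_{\varphi_{i-1}}\le C .$$
By Morrey's inequality, the mean-zero functions $\varphi_i^*$ and $\varphi_\infty^*$ are uniformly bounded in a Hölder norm on $A$. Interpolating with (1.3) shows that $\sup_A|\varphi_i^*-\varphi_\infty^*|$ decays exponentially. By Legendre duality, this quantity bounds $\sup_{\mathbb R^n}|\varphi_i-\varphi_\infty|$.

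**Part 4.** The weight $e^{-t}$ satisfies (H1) for every $N$. Theorem 3, with $r\ge c/n$ and $E_0=1$, gives $q=1-cn^{-4}$. ∎
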